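\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\hdel}{h_{\mathrm{del}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lev}{lev}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=*,itemsep=2pt}

\title{A Classification of Hereditarily Lowerable Systems}
\author{Claude}
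\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,T)$ be a topological dynamical system. For every compact set $K\subset X$ we determine which numbers are entropies of compact subsets of $K$. From this we obtain a necessary and sufficient condition for hereditary lowerability, with no assumption on the entropy of the system. We also solve the corresponding problem of Huang, Ye, and Zhang for Bowen entropy: a system is D-hereditarily lowerable if and only if it is a countable union of sets of finite Bowen entropy. These results contain two recent theorems of Wang, according to which finite entropy implies hereditary lowerability and an ergodic measure of infinite entropy excludes it. We show that the converse of the second theorem fails, even for minimal systems. We also show that hereditary lowerability is not preserved by time reversal and is not a Borel property.
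\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A topological dynamical system $(X,T)$ is, in this paper, a homeomorphism $T$ of a nonempty compact metric space $(X,d)$. We denote the topological entropy of a set $E\subset X$ by $h(T,E)$ and its Bowen entropy by $h^B(T,E)$. Shub and Weiss \cite{SW} and Lindenstrauss \cite{Lin} studied which entropies can be reached by taking factors. Huang, Ye, and Zhang \cite{HYZ2010} raised the same problem for subsets. A nonempty compact set $K$ is \emph{lowerable} if each number in $[0,h(T,K)]$ is the entropy of a nonempty compact subset of $K$. The system is \emph{hereditarily lowerable} if all its nonempty compact subsets are lowerable.

By \cite{HYZ2014}, the whole space is always lowerable, whereas hereditary lowerability can fail. Wang \cite[Theorems 1.3 and 1.4]{Wang} recently proved that it holds when $\htop(T)<\infty$, and that it fails when some ergodic measure has infinite entropy. Huang and Li \cite{HL} have since adapted the first argument to entropy dimension and related scales. As Wang points out, his theorems do not cover infinite-entropy systems whose ergodic measures all have finite entropy. This leaves the following problem.

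\begin{question}\label{q:HL}
Which systems are hereditarily lowerable? Is an ergodic measure of infinite entropy the only obstruction?
\end{question}

Less is known for Bowen entropy. A system is \emph{D-hereditarily lowerable} if every Souslin set $E$ has a subset of Bowen entropy $h$ for each $0\le h\le h^B(T,E)$.

\begin{question}[{\cite[Question 5]{HYZ2014}}]\label{q:DHL}
Is every system D-hereditarily lowerable?
\end{question}

The property was established for asymptotically $h$-expansive systems in \cite{HYZ2014}. For other systems of finite entropy, prescribed values were obtained in \cite{WangAm} up to an error bounded by the tail entropy.

We answer both questions. Write $B_t(x,\delta)$ for the closed Bowen ball of length $t$, and $s_t(\eps,E)$ for the largest size of a $(t,\eps)$-separated subset of $E$. The \emph{delayed entropy} of a nonempty set $K$ is
\begin{equation}\label{eq:del}
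\begin{gathered}
\hdel(T,K):=\sup_{\eps>0}\ \sup_{0<\tau\le1}\ \inf_{\delta>0}\ \Lambda_K(\eps,\tau,\delta),\\
\Lambda_K(\eps,\tau,\delta):=\limsup_{n\to\infty}\frac1n\log\sup_{x\in X}s_n\bigl(\eps,K\cap B_{\tau n}(x,\delta)\bigr).
\end{gathered}
\end{equation}
It counts orbits that separate only after staying very close for a fixed proportion of the time. The formula is modelled on Misiurewicz's conditional entropy \cite{Mis}, which has $\tau=1$ and the opposite order of limits.

\begin{theorem}\label{thm:spectrum}
For every system $(X,T)$ and every nonempty compact $K\subset X$,
\[
\{h(T,L):L\subset K\text{ nonempty and compact}\}=[0,\hdel(T,K)]\cup\{h(T,K)\}.
\]
Thus $K$ is lowerable if and only if $\hdel(T,K)=h(T,K)$. This equality holds whenever $h(T,K)<\infty$.
\end{theorem}

We say that $(X,T)$ has a \emph{cascade} if there are positive numbers $\eps_1,\eps_2,\dots$ with the following property. For every $k$ there are arbitrarily large integers $n$ for which some set $F\subset X$ satisfies
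\begin{equation}\label{eq:cascade}
|F|\ge e^n,\qquad F\text{ is $(n/j,\eps_j)$-separated for each }j=1,\dots,k.
\end{equation}
Infinite entropy provides such a set for each single $j$. In a cascade, one set serves for $j=1,\dots,k$ at once.

\begin{theorem}\label{thm:HL}
For every system $(X,T)$ the following are equivalent.
\begin{enumerate}
\item $(X,T)$ is not hereditarily lowerable.
\item $(X,T)$ has a cascade.
\item There is a compact set $K\subset X$ with exactly one accumulation point such that $h(T,K)=\infty$ and $h(T,L)\in\{0,\infty\}$ for all $L\subset K$.
\end{enumerate}
\end{theorem}

For a Borel probability measure $\nu$, not necessarily invariant, the lower local entropy is
$\underline h_\nu(x):=\lim_{\eps\to0}\liminf_{n\to\infty}-\frac1n\log\nu(B_n(x,\eps))$.

\begin{theorem}\label{thm:DHL}
For every system $(X,T)$ the following are equivalent.
\begin{enumerate}
\item $(X,T)$ is D-hereditarily lowerable.
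\item $X$ is a countable union of sets of finite Bowen entropy.
\item Every Borel probability measure $\nu$ on $X$ has $\underline h_\nu<\infty$ $\nu$-almost everywhere.
\end{enumerate}
If these conditions hold, every value $0\le h<h^B(T,E)$ is attained by a compact subset of the Souslin set $E$. If they fail, there is a compact set $K$ with $h^B(T,K)=\infty$ such that $h^B(T,L)$ and $h(T,L)$ belong to $\{0,\infty\}$ for all $L\subset K$.
\end{theorem}

Abbreviating the two properties to HL and DHL, we obtain the implications
\begin{equation}\label{eq:chain}
\htop(T)<\infty\ \Rightarrow\ \text{HL}\ \Rightarrow\ \text{DHL}\ \Rightarrow\ h_\mu(T)<\infty\text{ for all ergodic }\mu
\end{equation}
(Corollary~\ref{cor:chain}), which contain both theorems of \cite{Wang}. It was remarked in \cite{HYZ2014} that the first implication cannot be reversed. The other two cannot be reversed either.

\begin{theorem}\label{thm:examples}
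\leavevmode
\begin{enumerate}
\item There is a D-hereditarily lowerable system $(X,T)$ which is not hereditarily lowerable, although $(X,T^{-1})$ is. Its hereditarily lowerable subsystems form a complete coanalytic, hence non-Borel, set in the Hausdorff metric.
\item There is a minimal system whose ergodic measures all have finite entropy and which is neither hereditarily lowerable nor D-hereditarily lowerable.
\end{enumerate}
\end{theorem}

Part (i) explains the form of the criterion in Theorem~\ref{thm:HL}. The maps $T$ and $T^{-1}$ have the same invariant measures with the same entropies, so these data cannot decide hereditary lowerability. Nor can the existence of the sequence $(\eps_j)$ be replaced by a Borel condition on the system.

Section~\ref{sec:prelim} fixes notation and states the results we quote. Theorems~\ref{thm:spectrum} and~\ref{thm:HL} are proved in Section~\ref{sec:HL} by counting arguments. Section~\ref{sec:DHL} proves Theorem~\ref{thm:DHL} by means of random compact sets, and Section~\ref{sec:examples} constructs the examples of Theorem~\ref{thm:examples}.

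\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $\N=\{1,2,\dots\}$, and the empty set has entropy zero.

\subsection{Topological entropy of subsets}

For real $t>0$ put $d_t(x,y):=\max_{0\le i<t}d(T^ix,T^iy)$ and $B_t(x,\eps):=\{y:d_t(x,y)\le\eps\}$. A set is \emph{$(t,\eps)$-separated} if its distinct points have $d_t$-distance greater than $\eps$. Let $c_t(\eps,E)$ be the least number of sets of $d_t$-diameter at most $\eps$ that cover $E$. Then
\begin{equation}\label{eq:counts}
s_t(\eps,E)\le c_t(\eps,E)\le s_t(\eps/2,E),\qquad c_t(\eps,X)\le c_1(\eps,X)^{t+1}.
\end{equation}
With $s(\eps,E):=\limsup_n\frac1n\log s_n(\eps,E)$, one has $h(T,E)=\sup_\eps s(\eps,E)$. One may use $c_n$ in place of $s_n$. A set and its closure have the same entropy.

\subsection{Bowen entropy}

The number $h^B(T,E)$ is the infimum of those $s>0$ such that, for all $\eps,\eta>0$, the set $E$ has a countable cover by balls $B_{n_i}(x_i,\eps)$ with $\sum_ie^{-sn_i}<\eta$; see \cite{Bowen,FH}. It satisfies $h^B(T,TE)=h^B(T,E)\le h(T,E)$, and it is countably stable: $h^B(T,\bigcup_kE_k)=\sup_kh^B(T,E_k)$. Intersecting the unions of such covers for $\eps=\eta=1/m$, $m\in\N$, shows that a set of finite Bowen entropy lies in a Borel set of finite Bowen entropy.

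We use the theorem of Ma and Wen \cite{MW}. If $\nu$ is a Borel probability measure, $E$ is Borel and $0<s<\infty$, then
\begin{equation}\label{eq:MW}
\begin{aligned}
\underline h_\nu\le s\text{ on }E\ &\Longrightarrow\ h^B(T,E)\le s,\\
\underline h_\nu\ge s\text{ on }E\text{ and }\nu(E)>0\ &\Longrightarrow\ h^B(T,E)\ge s.
\end{aligned}
\end{equation}

\subsection{Zero-dimensional systems and cylinders}\label{sec:zero}

Downarowicz and Huczek \cite{DH} proved that every system, of finite entropy or not, has a zero-dimensional extension $\pi\colon(Y,S)\to(X,T)$ in which each invariant measure has zero conditional entropy over $X$. By the conditional variational principle \cite{LW,DS}, the number $\sup_xh(S,\pi^{-1}x)$ is then zero. By \cite[Proposition 3.7]{HYZ2014}, this number bounds the decrease under $\pi$ of the entropy of a compact set, and of the Bowen entropy of any set. Hence
\begin{equation}\label{eq:principal}
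h(S,E)=h(T,\pi E),\qquad h^B(S,E)=h^B(T,\pi E)\qquad(E\subset Y).
\end{equation}

When $X$ is zero-dimensional we fix successively finer finite clopen partitions $\alpha_1,\alpha_2,\dots$ with mesh tending to zero. A \emph{$(q,n)$-cylinder} is a nonempty atom of $\bigvee_{i=0}^{n-1}T^{-i}\alpha_q$, that is, the set of points with a given $\alpha_q$-name of length $n$. Let $|x\wedge y|_q\in[0,\infty]$ be the length of the longest common prefix of the $\alpha_q$-names of $x$ and $y$.

Let $h_q(E)$ be the upper exponential growth rate of the number of $(q,n)$-cylinders meeting $E$. Let $h^B_q(E)$ be the infimum of those $s>0$ for which $E$ has covers by $(q,n_i)$-cylinders with $\sum_ie^{-sn_i}$ arbitrarily small. As $q\to\infty$, these quantities increase to $h(T,E)$ and $h^B(T,E)$, respectively.

\begin{lemma}[Frostman's lemma]\label{lem:frostman}
Let $X$ be zero-dimensional, let $E\subset X$ be Souslin, and let $0<s<h^B_q(E)$. There are a probability measure $\nu$ with $\supp\nu\subset E$ and a constant $M$ such that $\nu(C)\le Me^{-sn}$ for all $n$ and all $(q,n)$-cylinders $C$. In particular, $h^B_q(\supp\nu)\ge s$.
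\end{lemma}

\begin{proof}
The infinite $\alpha_q$-names of points of $E$ form a Souslin set whose Hausdorff dimension, in the metric $e^{-|x\wedge y|_q}$, is $h_q^B(E)$. By \cite{How} and \cite[Chapter 8]{Mat}, this set carries a probability measure with the required bound. Lift the measure to $E$ by a universally measurable section \cite[Theorem 18.1]{Kec}, restrict it to a compact subset of $E$ of positive measure, and normalize.
\end{proof}

\section{Hereditary lowerability of arbitrary systems}\label{sec:HL}

In this section we prove Theorems~\ref{thm:spectrum} and~\ref{thm:HL}. Subsets of prescribed entropy are assembled from finite sets that become visible at widely separated times, as in \cite[Lemma 3.5]{Wang}. We use the assembly twice. It first turns delayed entropy into a subset of finite entropy and then, after a thinning step, produces each exact value. A cascade appears when the first step is obstructed.

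\subsection{Delayed entropy and clouds}

Clearly $\hdel(T,K)$ is monotone in $K$, and $0\le\hdel(T,K)\le h(T,K)$.

\begin{lemma}\label{lem:finite}
If $L\ne\varnothing$ and $H:=h(T,L)<\infty$, then $\hdel(T,L)=H$.
\end{lemma}

\begin{proof}
For all $\eps,\tau,\delta$ we have
\[
s_n(\eps,L)\le c_{\tau n}(\delta,L)\,\sup_xs_n\bigl(\eps,L\cap B_{\tau n}(x,\delta)\bigr).
\]
Therefore $\inf_\delta\Lambda_L(\eps,\tau,\delta)\ge s(\eps,L)-\tau H$. Let $\tau$ and $\eps$ tend to zero.
\end{proof}

\begin{definition}
Let $0<a\le h<\infty$. A set $K$ has \emph{$(a,h)$-clouds} if there is $\eps>0$ with the following property. For every $0<\delta\le\eps$ there are arbitrarily large $n$ and $(n,\eps)$-separated sets $F\subset K$ such that
\[
|F|\ge e^{an},\qquad\diam F\le\delta,\qquad c_\ell(\delta,F)\le e^{h\ell}\quad\text{for all }\ell\in\N.
\]
\end{definition}

Such a set satisfies $|F|\le c_n(\delta,F)\le e^{hn}$. The property is retained when $h$ or $K$ is enlarged.

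\begin{lemma}\label{lem:assembly}
Let $0<a_1\le a_2\le\dots\le h<\infty$. If a compact set $K$ has $(a_m,h)$-clouds for every $m$, then it contains a compact set $L$ with $\sup_ma_m\le h(T,L)\le h$.
\end{lemma}

\begin{proof}
Let $\eps_m$ be the separation constant belonging to $a_m$. For each $m$, compactness gives a sequence of $(a_m,h)$-clouds, with $\delta\to0$ and $n\to\infty$, that converges to a point $z_m\in K$. Passing to a subsequence in $m$, we may assume that $d_m(z_m,z)\le1/m$ for some $z\in K$. The set $Z:=\{z_m:m\in\N\}$ then satisfies
\[
c_\ell(\delta,Z)\le\ell+2/\delta+1,
\]
because $z_m\in B_\ell(z,\delta/2)$ for $m\ge\max(\ell,2/\delta)$.

Let $m(1),m(2),\dots$ take each value in $\N$ infinitely often, and put $n_0=1$. Going far enough along the sequence converging to $z_{m(s)}$, choose recursively $n_s>n_{s-1}$ and an $(n_s,\eps_{m(s)})$-separated set $F_s\subset K$ with
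\begin{gather*}
e^{a_{m(s)}n_s}\le|F_s|\le e^{hn_s},\qquad F_s\subset B_{n_{s-1}}(z_{m(s)},1/s),\\
c_\ell(1/s,F_s)\le e^{h\ell}\quad\text{for all }\ell.
\end{gather*}
Put $E:=\bigcup_sF_s$. Then $s(\eps_m,E)\ge a_m$ for every $m$.

For the upper bound, fix $\delta>0$ and let $n_{s-1}<\ell\le n_s$ with $s\ge1/\delta$. There are fewer than $\ell$ sets $F_t$ with $t<s$, and each has at most $e^{h\ell}$ points. The sets $F_t$ with $t>s$ lie within $d_\ell$-distance $\delta$ of $Z$. Hence
\[
c_\ell(3\delta,E)\le\ell e^{h\ell}+e^{h\ell}+c_\ell(\delta,Z).
\]
So $h(T,E)\le h$, and we take $L:=\overline E$.
\end{proof}

\begin{lemma}\label{lem:delay}
If $K$ is compact and $0<a<\hdel(T,K)$, then $K$ contains a compact set $L$ with $a\le h(T,L)<\infty$.
\end{lemma}

\begin{proof}
Choose $\eps,\tau$ with $\inf_\delta\Lambda_K(\eps,\tau,\delta)>a$. Given $\delta$, there are arbitrarily large $n$ for which some set $K\cap B_{\tau n}(x,\delta/2)$ contains an $(n,\eps)$-separated set $F$ of exactly $\lceil e^{an}\rceil\le e^{2an}$ points. For $\ell\le\tau n$ we have $c_\ell(\delta,F)=1$. For $\ell>\tau n$ we have $c_\ell(\delta,F)\le e^{2a\ell/\tau}$. Thus $K$ has $(a,2a/\tau)$-clouds, and Lemma~\ref{lem:assembly} applies with all $a_m=a$.
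\end{proof}

\subsection{Thinning a set of finite entropy}

The device of selecting consecutive leaves of a tree, used in the next proof, comes from \cite[Lemma 3.3]{Wang}. Trees built from metric covers also occur in \cite{HL}. We build ours by merging cells, since taking joins would increase the exponential growth rate.

\begin{lemma}\label{lem:thin}
If $0<a<h\le H:=h(T,L)<\infty$, then $L$ has $(a,h)$-clouds.
\end{lemma}

\begin{proof}
Put $\eta:=(h-a)/4$. Fix an integer $k>h/\eta$ and $\eps>0$ with $s(\eps,L)>H-\eta$. Given $0<\delta\le\eps$, put $\gamma:=2^{-k}\delta$ and write $\ell_j:=jn/k$. For arbitrarily large $n$ there is an $(n,\eps)$-separated set $P\subset L$ with $|P|\ge e^{(H-\eta)n}$. If $n$ is large, then for $1\le j\le k$ the set $P$ has a partition $\mathcal P_j$ into at most $e^{(H+\eta)\ell_j}$ cells of $d_{\ell_j}$-diameter at most $\gamma$.

Set $\mathcal Q_k:=\mathcal P_k$. Given $\mathcal Q_{j+1}$, mark a point in each of its cells, and form $\mathcal Q_j$ by merging the cells whose marked points lie in the same cell of $\mathcal P_j$. Then $|\mathcal Q_j|\le|\mathcal P_j|$. The largest $d_{\ell_j}$-diameter $D_j$ of a cell of $\mathcal Q_j$ satisfies $D_k\le\gamma$ and $D_j\le2D_{j+1}+\gamma$, so $D_j\le\delta$.

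The partitions $\mathcal Q_j$ are nested, so we can order $P$ in such a way that all their cells are intervals. Call two consecutive points a \emph{$j$-jump} if they lie in different cells of $\mathcal Q_j$. There are fewer than $|\mathcal Q_j|$ such jumps. Cut $P$ into $R$ intervals of $\lceil e^{an}\rceil$ points each, discarding the remainder. For large $n$ we have $R\ge\frac14e^{(H-\eta-a)n}$.

For each $j$, at most $R/(2k)$ of these intervals contain more than $2k|\mathcal Q_j|/R$ $j$-jumps. So there is an interval $F$ in which, for every $j$, the number of $j$-jumps is at most
\[
8k\,e^{(H+\eta)\ell_j-(H-\eta-a)n}\le8k\,e^{h\ell_j-2\eta n}\le8k\,e^{-\eta n}e^{h\ell_{j-1}}.
\]
The first inequality uses $\ell_j\le n$ and $h\le H$, and the second uses $h/k<\eta$.

Let $n$ be large. Then $F$ has no $1$-jump, so $\diam F\le\delta$. Moreover, $F$ meets at most $e^{h\ell_{j-1}}$ cells of $\mathcal Q_j$ for each $j$, which gives $c_\ell(\delta,F)\le e^{h\ell}$ for $\ell_{j-1}<\ell\le\ell_j$. For $\ell>n$ the same bound follows from $|F|\le e^{hn}$.
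\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Let $L\subset K$ be nonempty. If $h(T,L)=\infty$, then $h(T,L)=h(T,K)$. Otherwise Lemma~\ref{lem:finite} gives $h(T,L)=\hdel(T,L)\le\hdel(T,K)$.

Conversely, the values $0$ and $h(T,K)$ are attained by a point and by $K$. It remains to treat finite $h$ with $0<h\le\hdel(T,K)$. Take $0<a_m<h$ increasing to $h$. By Lemma~\ref{lem:delay}, there is $L_m\subset K$ of finite entropy $H_m>a_m$. By Lemma~\ref{lem:thin}, $L_m$ has $(a_m,\min(h,H_m))$-clouds, so $K$ has $(a_m,h)$-clouds. Lemma~\ref{lem:assembly} now gives a compact subset of entropy $h$. The last assertion of the theorem is Lemma~\ref{lem:finite}.
\end{proof}

\subsection{The cascade criterion}

\begin{proof}[Proof of Theorem~\ref{thm:HL}]
The implication (iii)$\Rightarrow$(i) is immediate.

(i)$\Rightarrow$(ii). Let $K$ be compact and not lowerable. By Theorem~\ref{thm:spectrum}, $b:=\hdel(T,K)$ is finite and $h(T,K)=\infty$. Choose $\eps$ with $s(\eps,K)>b+3$. For each $j$ choose $\eps_j$ with $\Lambda_K(\eps,1/j,\eps_j)<b+1$.

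Fix $k$. For arbitrarily large $n$ there is an $(n,\eps)$-separated set $P\subset K$ with $|P|\ge e^{(b+3)n}$. If $n$ is large, each ball $B_{n/j}(x,\eps_j)$ with $j\le k$ contains at most $e^{(b+1)n}$ points of $P$. Let $F$ be a maximal subset of $P$ that is $(n/j,\eps_j)$-separated for all $j\le k$. By maximality, the balls $B_{n/j}(x,\eps_j)$ with $x\in F$ and $j\le k$ cover $P$. Hence $|F|\ge e^{2n}/k\ge e^n$.

(ii)$\Rightarrow$(iii). Put $Q_i:=c_1(1/i,X)$, and choose $\tau_i\in(0,1]$ with $\tau_i\log Q_i\le2^{-i-2}$. Fix $s\in\N$. By \eqref{eq:counts}, $X$ can be partitioned into at most $Q_1\cdots Q_s\,e^{n/4}$ sets, each having $d_{\tau_in}$-diameter at most $1/i$ for all $i\le s$. Take a set as in \eqref{eq:cascade}, with $k=s$ and $n$ large, and keep its largest intersection with a cell of this partition. We obtain $n_s\ge s$ and a finite set $F_s$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
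\item $|F_s|\ge e^{n_s/2}$;
\item $F_s$ is $(n_s/j,\eps_j)$-separated for all $j\le s$;
\item $F_s$ has $d_{\tau_in_s}$-diameter at most $1/i$ for all $i\le s$.
\end{enumerate}
These properties survive passage to a subsequence, and $\diam F_s\to0$. We may therefore assume that, for some $z\in X$,
\[
F_s\subset B_{N_s}(z,1/s),\qquad\text{where }N_s:=s+\sum_{t<s}|F_t|.
\]
The set $K:=\{z\}\cup\bigcup_sF_s$ is compact, and $z$ is its only accumulation point. By (a) and (b), $h(T,K)\ge1/2$.

We claim that $\hdel(T,K)=0$. Given $\eps$ and $\tau$, choose integers $i\ge1/\eps$ and $j\ge1/(\tau\tau_i)$, and put $\delta:=\eps_j/2$. Let $N_s<n\le N_{s+1}$ with $s\ge\max(2i,j)$, and let $P$ be an $(n,\eps)$-separated subset of $K\cap B_{\tau n}(x,\delta)$.

The sets $F_t$ with $t<s$ contain fewer than $n$ points in total. The set $\{z\}\cup\bigcup_{t>s}F_t$ has $d_n$-diameter at most $2/s\le\eps$, so it contains at most one point of $P$. The set $F_s$ also contains at most one point of $P$. This follows from (c) if $n\le\tau_in_s$. If $n>\tau_in_s$, then $\tau n\ge n_s/j$, and it follows from (b). Thus $|P|\le n+2$, and $\Lambda_K(\eps,\tau,\delta)=0$. This proves the claim.

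By Lemma~\ref{lem:finite}, every subset of $K$ of finite entropy has entropy zero. In particular $h(T,K)=\infty$.
\end{proof}

\begin{remark}
Invertibility was not used in this section. Theorems~\ref{thm:spectrum} and~\ref{thm:HL} therefore hold for all continuous self-maps of compact metric spaces.
\end{remark}

\section{D-hereditary lowerability of arbitrary systems}\label{sec:DHL}

In this section we prove Theorem~\ref{thm:DHL}. Countable sets have zero Bowen entropy, so clouds are replaced by random compact sets. Percolation lowers any finite Bowen entropy to a prescribed value. If the space is not a countable union of sets of finite Bowen entropy, we construct a measure of infinite local entropy, and then a random set on which positive entropy is always infinite. Until Section~\ref{sec:proofD}, the space $X$ is zero-dimensional and the notation of Section~\ref{sec:zero} is in force.

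\subsection{Random compact sets}

The following lemma is a form of the standard second moment method.

\begin{lemma}\label{lem:random}
Let $\nu$ be a Borel probability measure, $q\in\N$ and $a>0$. Let $R_1\supset R_2\supset\cdots$ be random clopen sets with intersection $R$. Suppose that there are numbers $\rho_m>0$ and a Borel function $W\colon X^2\to[1,\infty]$ such that, for all $m,x,y$,
\[
\mathbb P(x\in R_m)=\rho_m,\qquad\mathbb P(x,y\in R_m)\le\rho_m^2W(x,y),
\]
and such that $I:=\iint e^{a|x\wedge y|_q}W(x,y)\,d\nu\,d\nu<\infty$. Then $h^B(T,R\cap\supp\nu)\ge a$ on an event of positive probability.
\end{lemma}

\begin{proof}
Put $\lambda_m:=\rho_m^{-1}\nu|_{R_m}$ and $J(\lambda):=\iint e^{a|x\wedge y|_q}\,d\lambda\,d\lambda$. Then $\mathbb E\lambda_m(X)=1$ and $\mathbb E[\lambda_m(X)^2]\le\mathbb EJ(\lambda_m)\le I$. By the Paley--Zygmund and Markov inequalities, the event
\[
\lambda_m(X)\ge1/2,\qquad J(\lambda_m)\le8I^2
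\]
has probability at least $1/(4I)-1/(8I)$. So with positive probability it occurs for infinitely many $m$.

Along these $m$ the masses are bounded. Let $\lambda$ be a weak limit point. It is nonzero and is carried by $R\cap\supp\nu$. The kernel is lower semicontinuous, so $J(\lambda)<\infty$. Hence for some $M$ the set $A:=\{x:\int e^{a|x\wedge y|_q}\,d\lambda(y)\le M\}$ has $\lambda(A)>0$. A $(q,n)$-cylinder meeting $A$ has $\lambda$-measure at most $Me^{-an}$. Thus every cover of $R\cap\supp\nu$ by $(q,n_i)$-cylinders has $\sum_ie^{-an_i}\ge\lambda(A)/M$.
\end{proof}

\subsection{Sets of finite Bowen entropy}

That percolation on a tree lowers dimension by a fixed amount goes back to Hawkes \cite{Haw} and Lyons \cite{Lyo}. We percolate at one resolution and obtain the upper bound at all finer resolutions.

\begin{proposition}\label{prop:percolation}
If $E$ is Souslin and $0<h<h^B(T,E)<\infty$, then $E$ contains a compact set of Bowen entropy $h$.
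\end{proposition}

\begin{proof}
By Lemma~\ref{lem:frostman} we may assume that $E$ is compact. Put $H:=h^B(T,E)$ and $t:=H-h$, and let $0<a<h$. Choose $q$ and $s$ with $a+t<s<h_q^B(E)$, and take $\nu$ from Lemma~\ref{lem:frostman}.

Retain each nonempty finite word over $\alpha_q$ independently with probability $e^{-t}$. Let $R_m$ be the set of points whose $\alpha_q$-names of lengths $1,\dots,m$ are all retained. Lemma~\ref{lem:random} applies with $\rho_m=e^{-tm}$ and $W=e^{t|x\wedge y|_q}$, because $(\nu\times\nu)\{|x\wedge y|_q\ge n\}\le Me^{-sn}$. So $h^B(T,E\cap R)\ge a$ with positive probability.

Now let $p\ge q$, and let $u>H$ be rational. For each $m$, cover $E$ by $(p,n_{m,i})$-cylinders $C_{m,i}$ with $\sum_ie^{-un_{m,i}}\le2^{-m}$. A $(p,n)$-cylinder meets $R$ with probability at most $e^{-tn}$. Hence
\[
\mathbb E\sum_m\ \sum_{i:\,C_{m,i}\cap R\ne\varnothing}e^{-(u-t)n_{m,i}}\le1.
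\]
Almost surely the inner sums tend to zero, so $h_p^B(E\cap R)\le u-t$. There are countably many pairs $(p,u)$, and therefore $h^B(T,E\cap R)\le h$ almost surely.

Letting $a$ tend to $h$, we get nonempty compact sets $L_m\subset E$ whose Bowen entropies are at most $h$ and tend to $h$. Replacing $L_m$ by one of finitely many closed pieces, we may assume that $\diam L_m\le1/m$. Passing to a subsequence, we may assume that $L_m$ converges to a point $z\in E$. Then $\{z\}\cup\bigcup_mL_m$ is compact, and its Bowen entropy is $h$ by countable stability.
\end{proof}

\subsection{A measure of infinite local entropy}

The next statement is in the spirit of Rogers' work on sets of non-$\sigma$-finite Hausdorff measure \cite{Rog}. For the relation between countable decompositions of a set and measures of maximal entropy on it, see also \cite{WZ}.

\begin{proposition}\label{prop:measure}
Suppose that $X$ is not a countable union of sets of finite Bowen entropy. Then there is a Borel probability measure $\nu$ with the following property: for every $s>0$ there are $q$ and $N$ such that
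\begin{equation}\label{eq:super}
\nu(C)\le e^{-sn}\quad\text{for all $n\ge N$ and all $(q,n)$-cylinders }C.
\end{equation}
\end{proposition}

\begin{proof}
Call a set \emph{small} if it is a countable union of sets of finite Bowen entropy. We choose integers $q_1,q_2,\dots$ recursively. A \emph{triple} is $(j,n,C)$, where $n\ge q_j$ and $C$ is a $(q_j,n)$-cylinder. A \emph{$k$-cover} is a family of triples with $1\le j\le k$ whose cylinders cover $X$ up to a small set. The \emph{$\theta$-cost} of a family of triples is $\sum e^{-(j+\theta)n}$. With $\theta_k:=1/(k+1)$, we shall arrange that
\begin{equation}\label{eq:cost}
\text{every $k$-cover has $\theta_k$-cost at least }1+\theta_k.
\end{equation}
For $k=0$ this is vacuous, because $X$ is not small.

Assume \eqref{eq:cost} for $k$, and suppose that no choice of $q_{k+1}$ gives it for $k+1$. For each candidate $q_{k+1}=q$ there is then a $(k+1)$-cover of $\theta_{k+1}$-cost less than $1+\theta_{k+1}<2$. Split it into the part $\Gamma_q$ with $j\le k$ and the part $\Delta_q$ with $j=k+1$.

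Let $Z$ be the set of points covered by $\Delta_q$ for infinitely many $q$. All triples of $\Delta_q$ have $n\ge q$, so $\sum_{\Delta_q}e^{-(k+3)n}\le2e^{-q}$. For $q\ge p$, each $(q,n)$-cylinder lies in a $(p,n)$-cylinder. Using $\bigcup_{q\ge Q}\Delta_q$ with $Q\to\infty$, we get $h^B_p(Z)\le k+3$ for every $p$. Thus $Z$ is small. It follows that, outside a small set, each point is covered by $\Gamma_q$ for all large $q$.

For each $m$, only finitely many triples have $j\le k$ and $n\le m$. A diagonal argument gives a family $\Gamma$ and integers $q(1)<q(2)<\cdots$ such that $\Gamma_{q(m)}$ and $\Gamma$ contain the same triples with $n\le m$. The $\theta_{k+1}$-cost of $\Gamma$, and hence its $\theta_k$-cost, is at most $1+\theta_{k+1}$. All triples of $\Gamma_{q(m)}\setminus\Gamma$ have $n>m$, so this family has $\theta_k$-cost at most $2e^{-(\theta_k-\theta_{k+1})m}$. For large $m_0$, the family $\Gamma\cup\bigcup_{m\ge m_0}\Gamma_{q(m)}$ is therefore a $k$-cover of $\theta_k$-cost less than $1+\theta_k$. This contradiction completes the recursion.

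For a triple $\gamma=(j,n,C)$ put $C_\gamma:=C$ and $b_\gamma:=2^{j+n}e^{-jn}$. It suffices to find a probability measure with $\nu(C_\gamma)\le b_\gamma$ for all $\gamma$. Suppose that there is none. Cylinders are clopen, so by weak compactness finitely many of these constraints are already incompatible. The minimax theorem then gives a finitely supported probability vector $(u_\gamma)$ with
\[
\sum_\gamma\frac{u_\gamma}{b_\gamma}\mathbf 1_{C_\gamma}(x)>1\qquad\text{for all }x\in X.
\]
For each pair $(j,n)$, a point lies in the cylinder of at most one triple, and $\sum_{j,n\ge1}2^{-j-n}=1$. So every point lies in some $C_\gamma$ with $u_\gamma/b_\gamma>2^{-j-n}$, that is, with $u_\gamma>e^{-jn}$. These finitely many triples cover $X$ and have $\sum e^{-jn}<1$. This contradicts \eqref{eq:cost}.
\end{proof}

\subsection{Amplification by random coding}

In the diagonal example of \cite{HYZ2014} and in \cite[Section 4]{Wang}, entropy is amplified because short names at a fine resolution determine long names at a coarse one. Wang derives this relation from the relative Sinai theorem. We impose it at random, which requires no invariance of the measure.

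\begin{proposition}\label{prop:amplify}
Let $\nu$ have the property in Proposition~\ref{prop:measure}. Then there is a compact set $K$ with $h^B(T,K)=\infty$ such that $h^B(T,L),h(T,L)\in\{0,\infty\}$ for all $L\subset K$.
\end{proposition}

\begin{proof}
Condition \eqref{eq:super} persists when $q$ or $N$ is increased. Choose $q_1$ so that it holds with $s=3$. Given $q_j$, put $Q_j:=|\alpha_{q_j}|$. Choose $q_{j+1}>q_j$ and a power of two $N_j$ so that \eqref{eq:super} holds with
\[
s=1+2^{j+4}\log Q_j,\qquad q=q_{j+1},\qquad N=N_j.
\]

Consider all pairs $(j,n)$ in which $n\ge N_j$ is a power of two. For each such pair and each $(q_{j+1},n)$-cylinder, choose a word of length $4n$ over $\alpha_{q_j}$, uniformly and independently. A point \emph{passes the test $(j,n)$} if its $\alpha_{q_j}$-name of length $4n$ is the word chosen for its $(q_{j+1},n)$-cylinder. Enumerate the tests, and let $R_m$ be the clopen set of points passing the first $m$ of them.

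Each point passes the test $(j,n)$ with probability $Q_j^{-4n}$, and different tests are independent. Two points $x,y$ pass this test independently if $n>|x\wedge y|_{q_{j+1}}$. Otherwise they both pass with probability at most $Q_j^{-4n}$. The powers of two not exceeding $r$ have sum at most $2r$. So the probability bounds in Lemma~\ref{lem:random} hold with $W:=\prod_jW_j$, where
\[
W_j(x,y):=\begin{cases}Q_j^{\,8|x\wedge y|_{q_{j+1}}}&\text{if }|x\wedge y|_{q_{j+1}}\ge N_j,\\1&\text{otherwise.}\end{cases}
\]
The choice of $q_{j+1}$ and $N_j$ gives
\[
\iint W_j^{2^{j+1}}\,d\nu\,d\nu\le1+\sum_{n\ge N_j}e^{-n}\le2,
\]
and the choice of $q_1$ gives $\iint e^{2|x\wedge y|_{q_1}}\,d\nu\,d\nu<\infty$. Since $\frac12+\sum_j2^{-j-1}=1$, H\"older's inequality and monotone convergence yield $\iint e^{|x\wedge y|_{q_1}}W\,d\nu\,d\nu<\infty$. By Lemma~\ref{lem:random}, for some outcome the compact set $K:=\bigcap_mR_m$ has $h^B(T,K)\ge1$.

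Let $n\ge N_j$ be any integer, and let $n'$ be the largest power of two not exceeding $n$. All points of $K$ pass the test $(j,n')$, and $4n'>2n$. Hence the intersection of $K$ with a $(q_{j+1},n)$-cylinder lies in a single $(q_j,2n)$-cylinder. For every $L\subset K$ it follows that
\[
h^B_{q_{j+1}}(L)\ge2h^B_{q_j}(L),\qquad h_{q_{j+1}}(L)\ge2h_{q_j}(L).
\]
Letting $j\to\infty$, we see that each of $h^B(T,L)$ and $h(T,L)$ is at least twice itself, and so is $0$ or $\infty$. In particular $h^B(T,K)=\infty$.
\end{proof}

\subsection{Proof of the characterization}\label{sec:proofD}

\begin{proof}[Proof of Theorem~\ref{thm:DHL}]
Let $(X,T)$ be arbitrary, and let $\pi\colon Y\to X$ be as in \eqref{eq:principal}.

Assume (ii), and write $X=\bigcup_kX_k$ with $X_k$ Borel and of finite Bowen entropy. Let $E$ be a nonempty Souslin set. The values $0$ and $h^B(T,E)$ are attained by a point and by $E$. If $0<h<h^B(T,E)$, then $h<h^B(T,E\cap X_k)<\infty$ for some $k$. Apply Proposition~\ref{prop:percolation} to $\pi^{-1}(E\cap X_k)$ and project to $X$. This gives a compact subset of $E$ of Bowen entropy $h$, so (i) holds. If $\underline h_\nu=\infty$ on a set of positive $\nu$-measure, then \eqref{eq:MW} makes some $h^B(T,X_k)$ infinite. So (iii) holds too.

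Assume that (ii) fails. Then it fails for $Y$, and Propositions~\ref{prop:measure} and~\ref{prop:amplify} provide a measure $\nu$ on $Y$ and a compact set $K'\subset Y$. Every subset of $K:=\pi K'$ is the image of a subset of $K'$. By \eqref{eq:principal}, $K$ has the properties stated in the theorem, so (i) fails. By \eqref{eq:super}, $\nu$ vanishes on Borel sets of finite Bowen entropy, and by \eqref{eq:principal} so does $\pi_*\nu$. The first part of \eqref{eq:MW} now shows that $\underline h_{\pi_*\nu}=\infty$ almost everywhere. So (iii) fails.
\end{proof}

\begin{corollary}\label{cor:chain}
The implications \eqref{eq:chain} hold. In particular, every system of finite entropy is D-hereditarily lowerable.
\end{corollary}

\begin{proof}
The first implication follows from Theorem~\ref{thm:spectrum}, and the second from the last sentence of Theorem~\ref{thm:DHL}. For the third, let $\mu$ be ergodic. By Theorem~\ref{thm:DHL}, there is a Borel set $E$ with $\mu(E)>0$ and $h^B(T,E)<\infty$. The set $\bigcup_{i\ge0}T^iE$ has full measure and the same Bowen entropy as $E$. A set of full measure has Bowen entropy at least $h_\mu(T)$ by \cite[Theorem 1]{Bowen}, so $h_\mu(T)<\infty$.
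\end{proof}

\section{Obstructions not detected by ergodic measures}\label{sec:examples}

In this section we prove Theorem~\ref{thm:examples}. In both constructions, orbits travel between full shifts of larger and larger entropy, but too rarely for an ergodic measure to register the passage. In the first, the cascade criterion reduces to a condition on a partial order. The second is placed inside a Toeplitz system to make it minimal.

Let $P$ be a countable set and $w\colon P\to\N$. Take disjoint sets $A_p$ with $|A_p|=2^{w(p)}$, and let $A:=\{*\}\cup\bigcup_pA_p$ be the one-point compactification of their discrete union. Letters $a\in A_p$ have \emph{level} $\lev a:=p$. We write $\sigma$ for the shift on $A^\Z$. For finite $\Phi\subset P$, let $x^\Phi$ be obtained from $x\in A^\Z$ by changing to $*$ all letters whose level is outside $\Phi$. For each $\eps>0$ there are a finite set $\Phi$ and an integer $r$ such that, for all $t>0$,
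\begin{equation}\label{eq:visible}
x^\Phi=y^\Phi\text{ on }[-r,t+r)\quad\Longrightarrow\quad d_t(x,y)\le\eps.
\end{equation}

\subsection{Systems defined by partial orders}

Given a partial order $\preceq$ on $P$, define the closed invariant set
\[
X_P:=\{x\in A^\Z:\lev x_{i'}\preceq\lev x_i\text{ whenever }i<i'\text{ and }x_i,x_{i'}\ne*\}.
\]

\begin{proposition}\label{prop:poset}
The system $(X_P,\sigma)$ has a cascade if and only if there is a chain $p_1\preceq p_2\preceq\cdots$ with $w(p_j)\to\infty$.
\end{proposition}

\begin{proof}
Given such a chain, pass to a subsequence with $w(p_j)\ge2j(j+1)$. Choose $\eps_j$ so that $d(x,y)>\eps_j$ whenever $x_0,y_0$ are distinct letters of $A_{p_j}$. Fix $k$, and let $n$ be a multiple of $(k+1)!$. For $j\le k$ there are at least $4^n$ words over $A_{p_j}$ indexed by $I_j:=[n/(j+1),n/j)$. Take $4^n$ points that carry pairwise distinct such words on each $I_j$, and $*$ elsewhere. They belong to $X_P$ and satisfy \eqref{eq:cascade}.

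Conversely, let $(\eps_j)$ define a cascade. Let $\Phi_j\ne\varnothing$ and $r_j$ correspond to $\eps_j$ as in \eqref{eq:visible}. Choose $0<\tau_j<1/j$ with $\tau_j\log(1+\sum_{p\in\Phi_j}|A_p|)\le1/4$. For given $n$, call $x\in X_P$ \emph{$j$-heavy} if some letter of $x$ in the window $[\tau_jn,n/j)$ has a level $p\in\Phi_j$ with $w(p)>j/2-1$.

Fix $j$. We count the restrictions of $x^{\Phi_j}$ to $[-r_j,n/j+r_j)$ over all $x$ that are not $j$-heavy. Outside the window there are $O(e^{n/4})$ possibilities. Levels are monotone, so the window splits into at most $|\Phi_j|$ intervals on each of which $x^{\Phi_j}$ uses only $*$ and letters of at most one level. The intervals and their levels can be chosen in polynomially many ways. Once they are chosen, each position admits at most $2^{j/2}$ symbols. The total is at most $n^{O(1)}e^{n/4}2^{n/2}=o(e^n)$. By \eqref{eq:visible}, for fixed $k$ and large $n$, any set satisfying \eqref{eq:cascade} therefore contains a point that is $j$-heavy for all $j\le k$.

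Choose $j_1<j_2<\cdots$ with $1/j_{l+1}\le\tau_{j_l}$, so that the window of $j_{l+1}$ lies to the left of the window of $j_l$. For each $m$, a point that is $j_l$-heavy for all $l\le m$ yields $p_1\preceq\dots\preceq p_m$ with $p_l\in\Phi_{j_l}$ and $w(p_l)>j_l/2-1$. The sets $\Phi_{j_l}$ are finite, so K\"onig's lemma gives an infinite chain of this kind.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}\,\textup{(i)}]
Let $P$ be the set of finite sequences of positive integers. Let $p\preceq p'$ mean that $p$ is an initial segment of $p'$, and let $w(p)$ be one more than the length of $p$. By Proposition~\ref{prop:poset} and Theorem~\ref{thm:HL}, $(X_P,\sigma)$ is not hereditarily lowerable.

Each $p$ has finitely many predecessors, so each point of $X_P$ uses only finitely many letters at nonnegative times. The points that use a given finite alphabet at these times form a set of finite entropy. Hence $(X_P,\sigma)$ is D-hereditarily lowerable by Theorem~\ref{thm:DHL}.

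Reflection of the coordinates conjugates $(X_P,\sigma^{-1})$ to the system defined by the reversed order. Increasing chains for that order are eventually constant, so $(X_P,\sigma^{-1})$ is hereditarily lowerable.

In the definition of a cascade one may take $\eps_j=1/m_j$ with $(m_j)\in\N^\N$. For fixed $k$ and $n$, the existence of a set as in \eqref{eq:cascade} is an open condition on the pair consisting of $(m_j)$ and a subsystem. The subsystems with a cascade thus form the projection of a $G_\delta$ set, and the hereditarily lowerable ones form a coanalytic set.

Finally, each tree $\mathcal T\subset P$ defines a subsystem $X_{\mathcal T}\subset X_P$. The map $\mathcal T\mapsto X_{\mathcal T}$ is continuous. Indeed, if $\mathcal T\cap\Phi=\mathcal T'\cap\Phi$, then $x\mapsto x^\Phi$ maps each of $X_{\mathcal T},X_{\mathcal T'}$ into the other, and it is uniformly close to the identity when $\Phi$ is large. By Proposition~\ref{prop:poset}, $X_{\mathcal T}$ is hereditarily lowerable exactly when $\mathcal T$ has no infinite branch. The set of such trees is complete coanalytic \cite[Section 32.B]{Kec}.
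\end{proof}

\subsection{A minimal example}

The passage to a minimal system below is the Toeplitz construction of Williams \cite{Wil}. We include the details that we need.

\begin{proof}[Proof of Theorem~\ref{thm:examples}\,\textup{(ii)}]
Take $P=\N$ and $w(j)=4^j$. For $m\in\N$ and $(m-1)^2\le i<m^2$, put $\omega(i):=j$, where $2^{j-1}$ is the largest power of two dividing $m$. The set $\{i\ge0:\omega(i)=j\}$ has density $2^{-j}$. Let
\[
Y_0:=\{y\in A^\Z:y_i=*\text{ for }i<0,\ y_i\in A_{\omega(i)}\text{ for }i\ge0\},
\]
and let $Y$ be the closure of $\bigcup_{i\in\Z}\sigma^iY_0$.

Consider the clopen set on which exactly one of $y_0,y_1$ lies in $A_j$. Orbits through $Y_0$, and hence all orbits in $Y$, visit it $O(\sqrt n)$ times in any $n$ consecutive steps. So it is null for all invariant measures on $Y$. Every ergodic measure on $Y$ is therefore carried by $\{*\}^\Z$ or by some $A_j^\Z$, and has finite entropy.

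\smallskip\noindent\emph{Construction.}
We define words $u_k$ of length $p_k$ whose entries are letters of $A$ or holes. Let $u_0$ be a single hole. A \emph{$k$-block} is obtained by writing into the holes of $u_k$, in order, a word that occurs in $Y$. The $k$-blocks form a compact set. Fix a metric on $A$, and choose a finite set $W_k$ of $k$-blocks that is $2^{-k}$-dense in this set for the maximum metric. Let $u_{k+1}$ be the concatenation of all members of $W_k$, followed by $(2^{k+2}-1)|W_k|$ copies of $u_k$. Every $(k+1)$-block is a concatenation of $k$-blocks. The proportion of holes in $u_k$ decreases to $\kappa:=\prod_{k\ge0}(1-2^{-k-2})>0$.

Let $G:=\varprojlim\Z/p_k\Z$. The \emph{$k$-intervals} of $g=(g_k)\in G$ are the intervals $[i,i+p_k)$ with $i\equiv-g_k\pmod{p_k}$. Let $\widetilde X$ be the set of $(g,x)\in G\times A^\Z$ such that, for every $k$, $x$ reads a $k$-block on each $k$-interval of $g$. This set is nonempty, compact, and invariant under $T(g,x):=(g+1,\sigma x)$. Let $X$ be a minimal subsystem of $\widetilde X$.

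\smallskip\noindent\emph{The fibres.}
Let $H(g)$ be the set of integers that fall on a hole, for every $k$, when $u_k$ is placed on the $k$-intervals of $g$. The set $D:=\{g:0\in H(g)\}$ has Haar measure $\kappa$, and $H(g)=\{i:g+i\in D\}$. Call $g$ \emph{regular} if its $k$-intervals containing $0$ exhaust $\Z$ and $H(g)$ has density $\kappa$ in both half-lines. Since $p_k\to\infty$, the ergodic theorem shows that almost every $g$ is regular.

Let $g$ be regular. If $(g,x)\in\widetilde X$, then $x$ is determined by $g$ outside $H(g)$. The holes of $u_k$ on a given $k$-interval either all lie in $H(g)$, or are all filled at a later stage so as to form a $k$-block. It follows that reading $x$ along $H(g)$, with the origin at the first nonnegative element, identifies the fibre of $\widetilde X$ over $g$ with $Y$.

This whole fibre lies in $X$. To see this, let $(g,x)\in\widetilde X$ and $z\in X$. Every member of $W_k$ appears on some $k$-interval of $z$. So some iterate of $z$ has the same $k$-intervals as $g$, and is within $2^{-k}$ of $x$ on the one containing $0$. These iterates converge to $(g,x)$ as $k\to\infty$.

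\smallskip\noindent\emph{Entropy.}
Let $\mu$ be an ergodic measure on $X$. It projects to Haar measure on $G$. Under the identification above, the first return map to $\{(g,x):g\in D\}$ is an ergodic joining of two systems. One is the first return map of the rotation to $D$, which has zero entropy. The other is $(Y,\sigma)$ with an ergodic measure, which has finite entropy. Abramov's formula gives $h_\mu(T)<\infty$.

Now transfer the uniform product measure on $Y_0$ to the fibre over one regular $g$, and call the result $\nu$. Fix $j$. The points of $\supp\nu$ carry independent uniformly distributed letters of $A_j$ at a fixed set of $(\kappa2^{-j}+o(1))n$ positions in $[0,n)$. If $\eps$ is small enough, depending on $j$, these letters are constant on $B_n(z,\eps)$ for each $z\in\supp\nu$. Hence
\[
\underline h_\nu(z)\ge\kappa2^{-j}\log|A_j|=\kappa2^j\log2 .
\]
As $j$ is arbitrary, $\underline h_\nu=\infty$ on $\supp\nu$. By Theorem~\ref{thm:DHL}, $(X,T)$ is neither D-hereditarily lowerable nor hereditarily lowerable.
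\end{proof}

\begin{corollary}
The second part of Question~\ref{q:HL} and Question~\ref{q:DHL} both have negative answers, even among minimal systems.
\end{corollary}

\end{document}
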